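\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{thm}
\newcommand{\newpara}{\medskip\noindent\refstepcounter{thm}{\bf(\thethm)\;}}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\car}{\mathrm{char}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\wt}{\widetilde}

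\begin{document}
\title{\textbf{Units and valuations in the Rost kernel over henselian
discrete valuation fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a henselian discrete valuation field with residue field $k$, and let
$\ell\ne\car(k)$ be a prime. Hu and Wu proved Suslin's conjecture on the kernel
of the Rost invariant of $\mathbf{SL}_1(D)$ over $F$ in two situations: for $D$
of period $\ell$, under two conditions on $k$; and for $D$ of period $\ell^n$,
when $k$ is a henselian discrete valuation field of residue characteristic
$\ne\ell$ with $\cd_\ell(k)\le 2$ and $\mu_{\ell^n}\subseteq k$. We derive both
theorems from one short argument, which compares two subgroups of $F^*$ through
their units and their valuations. In the second situation no induction and no
roots of unity are needed, and the kernel turns out to be the group of reduced
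norms. The argument also gives their theorem on tame algebras. Finally, the same
point of view shows that Suslin's conjecture can fail in cohomological
dimension~3.
\end{abstract}

\noindent{\bf Key words:} Rost invariant, reduced norms, Suslin's conjecture,
henselian fields, period and index

\medskip

\noindent{\bf MSC classification:} 16K50, 12G05, 11S25

\section{Introduction}

Fix a prime $\ell$. For a field $K$ of characteristic different from $\ell$ and
$d\ge1$, put $H^d(K)=H^d(K,\Q_\ell/\Z_\ell(d-1))$. Thus $H^1(K)$ consists of the
Galois characters of $\ell$-power order, and $H^2(K)$ is the $\ell$-primary part
of $\Br(K)$. A class $\al\in H^2(K)$ determines two subgroups of $K^*$: the group
$\Nrd(\al)$ of nonzero reduced norms of the division algebra in that class, and
the \emph{Rost kernel}
\[
\cR(\al)=\{\lambda\in K^*\mid \al\cup(\lambda)=0\ \text{ in } H^3(K)\}.
\]
The first is always contained in the second.

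\begin{example}\label{known}
The equality $\cR(\al)=\Nrd(\al)$ holds in each of the following situations.
\begin{enumerate}
\item $\ind(\al)=\ell$ (\cite[Thm.\;12.2]{MS82}).
\item $\cd_\ell(K)\le2$ (\cite[Thm.\;24.8]{Sus85}).
\item $K$ is a complete discrete valuation field whose residue field has
characteristic $\ne\ell$ and is a non-archimedean local field, or a global field
without real places (\cite[Thm.\;1.3]{PPS18}).
\end{enumerate}
\end{example}

\newpara{\bf Suslin's conjecture} (\cite[Conj.\;24.6]{Sus85}).
If $\per(\al)=\ell^n$, then $\cR(\al)$ is equal to its subgroup
\[
\cS(\al)=\prod_{i=0}^n\Nrd(\ell^i\al)^{\ell^i}.
\]
Note that $\Nrd(\al)\subseteq\cS(\al)\subseteq\cR(\al)$, and that
$\cS(\al)=\Nrd(\al)\cdot K^{*\ell}$ when $\ell\al=0$.

\medskip

The conjecture is false for general fields (\cite[\S2]{Mer95}), and Hu and Wu
\cite{HW20} introduced a name for the fields that satisfy it.

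\begin{defn}
The field $K$ is \emph{Rost $\ell^n$-divisible} if $\cR(\al)=\cS(\al)$ for every
$\al\in H^2(K)$ with $\ell^n\al=0$.
\end{defn}

The purpose of this note is to give a simpler proof of the two main theorems of
\cite{HW20}. The first one concerns prime period.

\begin{thm}[{\cite[Thm.\;1.4]{HW20}}]\label{prime}
Let $F$ be a henselian discrete valuation field whose residue field $k$ has
characteristic $\ne\ell$. Assume that, whenever $L/k$ is cyclic of degree $1$
or $\ell$,
\begin{enumerate}
\item $L$ is Rost $\ell$-divisible, and
\item $\Cor_{L/k}:H^3(L)\to H^3(k)$ is injective.
\end{enumerate}
Then $F$ is Rost $\ell$-divisible.
\end{thm}

Our argument gives the following companion for arbitrary period.

\begin{thm}\label{general}
Let $F$ and $k$ be as in the first sentence of Theorem~$\ref{prime}$. Assume
that, whenever $L/k$ is cyclic of degree $\ell^j$ with $j\ge0$,
\begin{enumerate}
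\item $\cR(\gamma)=\Nrd(\gamma)$ and $\per(\gamma)=\ind(\gamma)$ for all
$\gamma\in H^2(L)$, and
\item $\Cor_{L/k}:H^3(L)\to H^3(k)$ is injective.
\end{enumerate}
Then $\cR(\al)=\Nrd(\al)$ for all $\al\in H^2(F)$.
\end{thm}

The second main theorem of Hu and Wu is a special case.

\begin{thm}\label{twice}
Let $F$ be a henselian discrete valuation field with residue field $k$. Assume
that $k$ is again a henselian discrete valuation field, that its residue field
has characteristic $\ne\ell$, and that $\cd_\ell(k)\le2$. Then
$\cR(\al)=\Nrd(\al)$ for all $\al\in H^2(F)$. In particular, $F$ is Rost
$\ell^n$-divisible for every $n$.
\end{thm}

In \cite[Thm.\;1.6]{HW20} one assumes in addition that
$\mu_{\ell^n}\subseteq k$, and the conclusion is only the Rost
$\ell^n$-divisibility.

\begin{example}
If $\cd_\ell(k)\le2$, then by Example~\ref{known}\,(2) the only hypothesis of
Theorem~\ref{general} left to check is the equality of period and index. So the
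theorem contains Example~\ref{known}\,(3). By de Jong's period-index theorem
\cite{dJ04}, it also applies to $F=\C(x,y)(\!(t)\!)$.
\end{example}

Let us compare the proofs. In \cite[(4.10)--(4.13)]{HW20}, following the method
of \cite{PPS18}, a given $\lambda\in\cR(\al)$ is written as the norm of an element
of the Rost kernel over a suitable extension of degree $\ell$, and one argues by
induction on the power of $\ell$ dividing the valuation of $\lambda$. Finding the
extension takes a long Kummer-theoretic calculation in the residue field of $k$.
We do not try to construct an extension adapted to a general $\lambda$. Two
nested subgroups of $F^*$ are equal as soon as they have the same units and the
same valuations, so \emph{one} reduced norm of the right valuation replaces the
whole induction. Theorems~\ref{prime} and~\ref{general} then become the cases
$m=\ell$ and $m=0$ of Proposition~\ref{key}.

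Several ingredients are borrowed. The residue computation \eqref{criterion} is
found in \cite[Lemma\;4.7]{PPS18} and \cite[(4.1)]{HW20}. The idea of writing a
unit as a norm and then using the corestriction is that of
\cite[Lemma\;4.5]{HW20}, and for period $\ell$ a reduction to units is
\cite[Cor.\;4.3]{HW20}. For Theorem~\ref{prime} the gain is therefore one of
economy: we work in the residue field and lift only once, which removes the
comparison of the groups $\cR$ and $\cS$ over $F$ and over $k$ made in
\cite[Lemma\;4.4]{HW20}. The larger gain is in Theorem~\ref{twice}. The reduced
norm needed there could also be extracted from the classical structure theory of
division algebras over henselian fields (see \cite[Thm.\;5.15]{JW90}); we
construct it directly instead. The proofs of Theorems~\ref{prime}--\ref{twice}
use only textbook facts, and none of the results in Example~\ref{known}.

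These proofs occupy \S\S\ref{sec2}--\ref{sec3}. The last two sections are
complements. In \S\ref{sec4} we treat tame classes when $\ell=\car(k)$. In
\S\ref{sec5} we show that the period-index hypothesis cannot be removed from
Theorem~\ref{general}, by an example which disproves \cite[Conj.\;6.2]{HW20}.

\section{Reduced norms and cyclic extensions}\label{sec2}

\newpara\label{facts}
We use two standard facts about a field $K$.
\begin{enumerate}
\item (\emph{Norm principle}, \cite[Prop.\;2.6.8]{GS17}.) For $\al\in\Br(K)$, the
nonzero reduced norms of any central simple algebra in the class $\al$ are
exactly the norms of nonzero elements from the finite separable splitting fields
of $\al$. Consequently $N_{L/K}(\Nrd(\al_L))\subseteq\Nrd(\al)$ for every finite
separable $L/K$. The projection formula then gives $\Nrd(\al)\subseteq\cR(\al)$.
\item (\emph{Cyclic algebras}, \cite[\S4.7]{GS17}.) Let $\chi\in H^1(K)$ cut out
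the cyclic extension $E/K$. The Brauer classes split by $E$ are the classes
$\chi\cup(a)$ with $a\in K^*$, and $\chi\cup(a)=0$ if and only if
$a\in N_{E/K}(E^*)$. The cyclic algebra $(\chi,a)$ contains an element $y$ with
reduced characteristic polynomial $X^{[E:K]}-a$. Taking the reduced norm of $-y$
gives
\begin{equation}\label{minus}
-a\in\Nrd(\chi\cup(a)).
\end{equation}
\end{enumerate}

The next lemma is not needed for Theorem~\ref{prime}.

\begin{lemma}\label{descent}
Let $E/k$ be a cyclic field extension and $\beta\in\Br(k)$. There is an extension
$M/k$ of degree $\ind(\beta_E)$ such that $E\otimes_kM$ is a field which splits
$\beta$.
\end{lemma}

\begin{proof}
Let $n=[E:k]$, let $\sigma$ generate $\mathrm{Gal}(E/k)$, and let $B$ be the
central division $E$-algebra in the class $\beta_E$. This class is fixed by
$\sigma$, so $B$ is isomorphic to its twist by $\sigma$. In other words, $\sigma$
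extends to a ring automorphism $\tau$ of $B$. By Skolem--Noether, $\tau^n$ is the
conjugation by some $b\in B^*$.

We may choose $b$ fixed by $\tau$. Indeed, $\tau$ commutes with $\tau^n$, so
$\tau(b)=cb$ with $c\in E^*$, and $\tau^n(b)=b$ gives $N_{E/k}(c)=1$. Write
$c=e/\sigma(e)$ by Hilbert 90, and replace $b$ by $eb$.

Let $M$ be a maximal subfield, containing $k(b)$, of the fixed division ring
$B^\tau$. Let $C$ be the centralizer of $M$ in $B$. It is a $\tau$-stable
$E$-subalgebra. We have $\tau^n=1$ on $C$ because $b\in M$, and $C^\tau=M$ by the
maximality of $M$. Galois descent for vector spaces gives $C\cong E\otimes_kM$.
Thus $C$ is a subfield of $B$, and it is maximal because it contains everything
that commutes with $M$. Hence $C$ splits $B$, and $[M:k]=[C:E]=\deg(B)$.
\end{proof}

\section{Proofs of the main theorems}\label{sec3}

\newpara\label{notation}
The following notation is fixed for this section.
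\begin{enumerate}
\item $F$: a henselian discrete valuation field, with normalized valuation $v$,
uniformizer $\pi$ and residue field $k$ of characteristic $\ne\ell$;
\item $\bar u\in k^*$: the residue class of a unit $u$;
\item $\wt M/F$: the unramified extension lifting a finite separable
extension $M/k$;
\item $\wt\xi\in H^d(F)$: the inflation of a class $\xi\in H^d(k)$.
\end{enumerate}
Inflation commutes with restriction to finite extensions of $F$, and
$\wt\xi\cup(u)$ is the inflation of $\xi\cup(\bar u)$ for every unit $u$. For
$d=2,3$ there is an isomorphism
\begin{equation}\label{witt}
H^d(k)\oplus H^{d-1}(k)\xrightarrow{\ \sim\ }H^d(F)\,;\qquad
(\xi,\eta)\longmapsto\wt\xi+\wt\eta\cup(\pi).
\end{equation}
(See \cite[\S7]{Ser03}; completing $F$ does not change its absolute Galois
group.)

\newpara\label{setup}
Let $\al\in H^2(F)$, and write
\[
\al=\wt\beta+\wt\chi\cup(\pi)\qquad\text{with }\beta\in H^2(k),\ \chi\in H^1(k).
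\]
Let $E/k$ be the cyclic extension cut out by $\chi$, and put $\gamma=\beta_E$.

Write $\lambda\in F^*$ as $\theta(-\pi)^r$ with $\theta$ a unit. Since
$(\pi)\cup(-\pi)=0$ and $(\pi)\cup(\theta)=-(\theta)\cup(\pi)$, we have
\[
\al\cup(\lambda)=\wt\beta\cup((-1)^r\theta)
+\big(r\wt\beta-\wt\chi\cup(\theta)\big)\cup(\pi).
\]
By \eqref{witt}, therefore,
\begin{equation}\label{criterion}
\lambda\in\cR(\al)\iff r\beta=\chi\cup(\bar\theta)\quad\text{and}\quad
\beta\cup((-1)^r\bar\theta)=0.
\end{equation}

All the reduced norms over $F$ that we need come from the following lemma.

\begin{lemma}\label{lift}
Let $M/k$ be a finite separable extension such that the compositum $EM$ splits
$\beta$.
\begin{enumerate}
\item $\Nrd(\al)$ contains an element of valuation $[M:k]$.
\item If $E\subseteq M$, then $\Nrd(\al)$ contains every unit $u$ with
$\bar u\in N_{M/k}(M^*)$.
\end{enumerate}
\end{lemma}

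\begin{proof}
Put $N=N_{\wt M/F}$. The character $\chi_M$ cuts out $EM/M$, so
$\beta_M=\chi_M\cup(\bar w)$ for some unit $w$ of $\wt M$. Hence
\[
\al_{\wt M}=\wt\chi_{\wt M}\cup(w\pi).
\]

(1) By \eqref{minus} and the norm principle, $N(-w\pi)\in\Nrd(\al)$. This element
has valuation $[M:k]$.

(2) Now $\chi_M=0$, so $\wt M$ splits $\al$, and it suffices to show that $u$ is a
norm from $\wt M$. Dividing by the norm of a unit, we may assume $\bar u=1$. As
$M/k$ is separable, some unit $z$ of $\wt M$ has a unit as its trace. The
reduction of the polynomial $N(1+Xz)-u$ then has the simple root $X=0$, which
lifts to a root in $F$ by Hensel's lemma.
\end{proof}

\begin{prop}\label{key}
Let $m\ge0$ be an integer with $m\al=0$, and put $G=\Nrd(\al)\cdot F^{*m}$
$($so $G=\Nrd(\al)$ if $m=0)$. Assume that
\begin{enumerate}
\item[\rm(a)] $\cR(\gamma)=\Nrd(\gamma)\cdot E^{*m}$;
\item[\rm(b)] $\Cor_{E/k}:H^3(E)\to H^3(k)$ is injective;
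\item[\rm(c)] $G$ contains an element of valuation $\per(\gamma)$.
\end{enumerate}
Then $\cR(\al)=G$.
\end{prop}

\begin{proof}
We have $G\subseteq\cR(\al)$ because $m\al=0$. Let $\lambda\in\cR(\al)$.
Restricting the first equation of \eqref{criterion} to $E$ gives
$v(\lambda)\gamma=0$. By (c) we may thus multiply $\lambda$ by an element of $G$
and assume that it is a unit.

Now \eqref{criterion} reads $\chi\cup(\bar\lambda)=0$ and
$\beta\cup(\bar\lambda)=0$. So $\bar\lambda=N_{E/k}(\mu)$ for some $\mu\in E^*$,
and
\[
\Cor_{E/k}(\gamma\cup(\mu))=\beta\cup(\bar\lambda)=0.
\]
By (b), (a) and the norm principle, $\mu\in N_{M/E}(M^*)\cdot E^{*m}$ for some
finite separable $M/E$ splitting $\gamma$. Hence
$\bar\lambda\in N_{M/k}(M^*)\cdot k^{*m}$. After dividing $\lambda$ by the $m$-th
power of a unit, Lemma~\ref{lift}\,(2) applies, and so $\lambda\in G$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{prime}}]
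Suppose $\ell\al=0$ and take $m=\ell$, so that $G=\cS(\al)$. By \eqref{witt},
$\ell$ kills $\beta$ and $\chi$. Thus $[E:k]$ is $1$ or $\ell$, and (a) and (b)
hold by hypothesis. For (c), use $\pi^\ell$ if $\gamma\ne0$, and use
Lemma~\ref{lift}\,(1) with $M=k$ if $\gamma=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{general}}]
Take $m=0$. Again (a) and (b) hold by hypothesis. Lemma~\ref{descent} provides an
extension $M/k$ of degree $\ind(\gamma)=\per(\gamma)$ such that $EM$ splits
$\beta$. It is separable, its degree being a power of $\ell$. So
Lemma~\ref{lift}\,(1) gives (c).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{twice}}]
We check the hypotheses of Theorem~\ref{general}. A finite extension $L$ of $k$ is
a henselian discrete valuation field with $H^3(L)=0$, which settles (2). Apply
\eqref{witt} to $L$ and its residue field $L_0$. With $d=3$ it gives
$H^2(L_0)=0$.

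Let $\gamma\in H^2(L)$ and let $x$ be \emph{any} uniformizer of $L$. With $d=2$,
\eqref{witt} shows that $\gamma=\wt\psi\cup(x)$ for a character
$\psi\in H^1(L_0)$ of order $\per(\gamma)$. So $\gamma$ is split by a cyclic
extension of degree $\per(\gamma)$, whence $\ind(\gamma)=\per(\gamma)$. Moreover
$-x\in\Nrd(\gamma)$ by \eqref{minus}. Since the uniformizers generate $L^*$, we
get $\Nrd(\gamma)=L^*=\cR(\gamma)$.
\end{proof}

\section{Tame classes in residue characteristic $p$}\label{sec4}

\newpara\label{kato}
For a prime $p$ and any field $K$, put $H^d_p(K)=H^d(K,\Z/p(d-1))$, taken in the
sense of Kato and Milne if $\car(K)=p$. Then $H^1_p(K)$ is the group of characters
killed by $p$, and $H^2_p(K)=\Br(K)[p]$. These groups carry an action of Milnor
$K$-theory, and corestrictions satisfying the projection formula
(\cite[\S3.2]{Kat80}). For $\al\in\Br(K)[p]$, define $\cR(\al)$ by the vanishing
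of $\al\cup(\lambda)$ in $H^3_p(K)$.

Let $F$ be a henselian discrete valuation field with excellent valuation ring and
with residue field $k$ of characteristic $p$. A class over $F$ is \emph{tame} if
it vanishes over the maximal unramified extension. Kato defined inflation maps
$H^d_p(k)\to H^d_p(F)$, compatible with unramified extensions and with products by
units (\cite[\S3.2]{Kat80}). He proved that the map \eqref{witt} identifies
$H^d_p(k)\oplus H^{d-1}_p(k)$ with the tame part of $H^d_p(F)$
(\cite[Thm.\;3]{Kat82}).

\begin{thm}\label{tame}
With $F$ and $k$ as in \textup{(\ref{kato})}, assume that, whenever $L/k$ is
cyclic of degree $1$ or $p$,
\begin{enumerate}
\item $\cR(\gamma)=\Nrd(\gamma)\cdot L^{*p}$ for all $\gamma\in\Br(L)[p]$, and
\item $\Cor_{L/k}:H^3_p(L)\to H^3_p(k)$ is injective.
\end{enumerate}
Then $\cR(\al)=\Nrd(\al)\cdot F^{*p}$ for every tame $\al\in\Br(F)[p]$.
\end{thm}

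\begin{proof}
Replace $H^d$ by $H^d_p$ in (\ref{setup}), Lemma~\ref{lift},
Proposition~\ref{key} and the proof of Theorem~\ref{prime}, with $\ell=p$. These
arguments use \eqref{witt} only to decompose $\al$ and through its injectivity,
and Lemma~\ref{lift} extracts no roots. They therefore apply without further
change.
\end{proof}

This contains \cite[Thm.\;5.3]{HW20}. There it is assumed, in place of (1), that
the classes of period $p$ over $L$ have index $p$; this implies (1) by
\cite[Thm.\;6]{Gil00}.

\section{Suslin's conjecture in cohomological dimension 3}\label{sec5}

Hu and Wu conjectured that a field of characteristic $\ne\ell$ and cohomological
$\ell$-dimension $\le3$ is Rost $\ell^n$-divisible for all $n$
(\cite[Conj.\;6.2]{HW20}). Proposition~\ref{key} suggests testing this on
valuations. We return to the notation of (\ref{notation}) and (\ref{setup}).

\begin{lemma}\label{values}
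The valuation of every element of $\Nrd(\al)$ is divisible by $\ind(\gamma)$.
\end{lemma}

\begin{proof}
Let $K/F$ be a finite separable splitting field of $\al$, with residue field
$K_0$. Norms from $K$ have valuation divisible by $[K_0:k]$. The field $K\wt E$
kills $\al$ and $\wt\chi$, hence also $\wt\beta$. Since inflation is injective, its
residue field $K_0E$ splits $\beta$. Therefore $\ind(\gamma)$ divides $[K_0E:E]$,
which divides $[K_0:k]$ because $E/k$ is Galois. The norm principle concludes the
proof.
\end{proof}

We use the following result of Merkurjev (\cite[Thm.\;4 and its proof]{Mer91}):
for every $n\ge 1$ there is a field of characteristic $0$ and cohomological
dimension $2$ over which some tensor product of $n$ quaternion algebras is a
division algebra. The example below is a ramified variant of
\cite[Remark\;5.1]{CTPS12}, where such a field and the element $t^2$ serve to
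separate $\cR(\al)$ from $\Nrd(\al)$.

\begin{thm}\label{counter}
Let $k$ be a field of characteristic $0$ and cohomological dimension $2$ over
which a product $Q_1\otimes\dots\otimes Q_4$ of quaternion algebras is a division
algebra. Then $F=k(\!(t)\!)$, which has cohomological dimension $3$, is not Rost
$4$-divisible.
\end{thm}

\begin{proof}
For the dimension of $F$, see \cite[II.4.3]{Ser94}. Take $\ell=2$ and $\pi=t$.
Write the class of $Q_1$ as $\chi\cup(a)$, where $\chi$ cuts out a quadratic
extension $E/k$. Since $H^3(k,\mu_2)=0$, the group $H^2(k)$ is $2$-divisible, so
we can choose $\beta$ with $2\beta=\chi\cup(a)$.

Let $\delta$ be the class of $Q_1\otimes\dots\otimes Q_4$. Then
$\ind(\delta_E)\ge8$, so $\beta_E$ and $(\beta+\delta)_E$ cannot both have index
$\le2$. As $2\delta=0$, we may replace $\beta$ by $\beta+\delta$ if necessary and
assume that $4$ divides $\ind(\beta_E)$.

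The class $\al=\wt\beta+\wt\chi\cup(t)$ has period $4$. Since $H^3(k)=0$,
\eqref{criterion} shows that $at^2\in\cR(\al)$. On the other hand,
Lemma~\ref{values} gives $v(\Nrd(\al))\subseteq4\Z$. Applied to $2\al$, which is
the inflation of the class of $Q_1$, it gives $v(\Nrd(2\al))\subseteq2\Z$. Thus
all elements of
\[
\cS(\al)=\Nrd(\al)\cdot\Nrd(2\al)^2\cdot F^{*4}
\]
have valuation divisible by $4$, and $at^2\notin\cS(\al)$.
\end{proof}

By Example~\ref{known}\,(2), this field $k$ satisfies all the hypotheses of
Theorem~\ref{general} except the equality of period and index, and $F$ is Rost
$2$-divisible by Theorem~\ref{prime}. So Rost $\ell$-divisibility does not imply
Rost $\ell^2$-divisibility, which answers a question raised after
\cite[Cor.\;1.5]{HW20}.

\end{document}
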